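\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CH}{\mathcal{C}_H}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Parisian ruin with long delays]{Parisian Ruin of Self-similar Gaussian Risk Processes with Long Delays}
\author{Claude}
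\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study Parisian ruin of self-similar Gaussian risk processes when the delay exceeds the Pickands scale. For all such delays of smaller order than the ruin time we obtain exact asymptotics, if the local index is larger than one or the covariance is a smooth perturbation of that of a rough fractional Brownian motion. This covers a constant delay with $H<1/2$. For fractional Brownian motion and all longer delays we give a two-term expansion of the logarithm of the ruin probability. Its second term comes from a one-sided small deviation constant, whose existence we prove.

\section{Introduction}

Consider the risk process
\[
R_u(t)=u+ct^\beta-X(t),\qquad t\ge0,
\]
where $X$ is a centered Gaussian process with continuous paths, self-similar with index $H\in(0,1)$, and $\Var X(1)=1$, $c>0$, $\beta>H$. For a deterministic delay $T_u>0$, the {\it Parisian ruin probability} is
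\[
\PP(u)=\pk{\exists\, t\ge0:\ R_u(s)<0\ \text{ for all } s\in[t,t+T_u]}.
\]
The delay zero gives the classical ruin probability $\PP_0(u)$, whose asymptotics is due to H\"usler and Piterbarg \cite{HP}. For Brownian motion with $\beta=1$ there is a closed formula for $\PP(u)$; see \cite{LCP}. In the general case D\c{e}bicki, Hashorva and Ji \cite{DHJ} proved that
\begin{equation}\label{old}
\PP(u)\sim\frac{\FF_\alpha(L)}{\HH_\alpha}\,\PP_0(u),\qquad u\to\infty,
\end{equation}
provided that the delay, measured on the Pickands scale, has a finite limit $L$. Related results for finite horizons, locally self-similar processes and vector-valued processes are in \cite{DHJ2,Nov,ISN}.

The restriction on the delay is severe. For fractional Brownian motion (fBm) with $\beta=1$ it reads $T_u=O(u^{2-1/H})$, so that a constant delay is excluded when $H<1/2$. Jasnovidov and Shemendyuk \cite{JS} stress the difficulty of going further, and give non-matching bounds for a constant delay in a two-company model.

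More is known for the infimum over one prescribed window. Its logarithmic asymptotics is a minimal energy problem \cite{AMS}; see \cite{Nor,MMNU} for busy periods of fBm. Wu, Chakrabarty and Samorodnitsky \cite{WCS} connected the next term with small deviations. The closest work is by D\c{e}bicki, Hashorva and Novikov. In \cite{DHN1} they found the logarithmic decay of $\E\inf_{[0,L]}\exp(\sqrt2B(t)-t^{2H})$ for an fBm $B$, which involves the constant $\kappa$ below, and its exact decay for $H>1/2$. In \cite{DHN2} they obtained exact asymptotics of high minima with finitely many contact points. They also bounded the second-order term for fBm with $H<1/2$ between two multiples of $u^{1/(1+H)}$.

In this paper we remove the restriction on $T_u$.
\begin{itemize}
\item Theorem \ref{T1} treats all delays $T_u=o(u^{1/\beta})$ beyond the Pickands scale. Under the hypothesis of \cite{DHJ} alone it gives the asymptotics of $\ln(\PP/\PP_0)$, and the exact asymptotics of $\PP$ if $\alpha>1$. For $\alpha<1$ it gives the exact asymptotics for a class containing fBm, sub-fBm and bi-fBm.
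\item Theorem \ref{T2} treats fBm and all remaining delays, however large, with a second-order term.
\item Corollary \ref{C1} makes the case of a constant delay explicit and finds the precise range of validity of \eqref{old}.
\item Theorem \ref{T3} identifies the second-order constant. In particular, it turns the two bounds of \cite{DHN2} into a limit.
\end{itemize}
In place of the double sum method we count long excursions. Their mean number is a derivative of a convex function, an observation in the spirit of Berman's sojourn method \cite{Ber}.

Outline of the paper: Section 2 fixes the notation. Sections 3 and 4 state the results on the ruin probability and on the constants. Section 5 contains the proofs, except for the small deviation estimates, which are in the Appendix.

\section{Notation}

Put
\[
t_u=\Big(\frac{Hu}{c(\beta-H)}\Big)^{1/\beta},\qquad z=\frac{\beta u}{(\beta-H)t_u^H},\qquad \delta=\frac{T_u}{t_u},\qquad g(s)=\frac{\beta-H+Hs^\beta}{\beta}.
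\]
By self-similarity, $\PP(u)$ is the probability that $X>zg$ on some closed interval of length $\delta$. Let $\overline X(s)=s^{-H}X(s)$ and $G(s)=s^{-H}g(s)$. The function $G$ decreases on $(0,1)$ and increases on $(1,\infty)$, with $G(1)=1$ and $G''(1)=b:=H(\beta-H)$. We have $\Cov(\overline X(s),\overline X(t))=1-\gamma(\ln(t/s))$ for an even function $\gamma$. The local stationarity assumed in \cite{DHJ} is equivalent to:

\smallskip
{\bf A1}. $\gamma$ is regularly varying at $0$ with index $\alpha\in(0,2)$.
\smallskip

Choose $q\to0$ with $z^2\gamma(q)\to1$, and set $\Lambda=z^2\gamma(\delta)$. With $B_\alpha$ a standard fBm of Hurst index $\alpha/2$, let
\[
\FF_\alpha(L)=\lim_{S\to\infty}\frac1S\,\E\sup_{t\in[0,S]}\inf_{s\in[t,t+L]}e^{\sqrt2B_\alpha(s)-s^\alpha},\qquad \HH_\alpha=\FF_\alpha(0).
\]
Under {\bf A1}, the result of \cite{HP} is
\begin{equation}\label{HP}
\PP_0(u)\sim \HH_\alpha\, b^{-1/2}z^{-2}q^{-1}e^{-z^2/2},
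\end{equation}
and \cite[Theorem 3.1]{DHJ} states that \eqref{old} holds if $\Lambda\to L^\alpha<\infty$.

For rough processes we also use the following condition. It holds for fBm, sub-fBm and bi-fBm of self-similarity index $H<1/2$, and it implies {\bf A1} with $\alpha=2H$ and $\gamma(x)\sim a|x|^{2H}/2$.

\smallskip
{\bf A2}. $H<1/2$, and near $(1,1)$ we have $\Cov(X(s),X(t))=\Gamma(s,t)-\frac a2|s-t|^{2H}$ with $a>0$ and $\Gamma\in C^\infty$.
\smallskip

For $\alpha\ge1$ let $\mu$ put mass $1/2$ at each of $0$ and $1$. For $\alpha<1$ let $\mu$ be the Beta$(\frac{1-\alpha}2,\frac{1-\alpha}2)$ distribution. Set
\[
\kappa=\frac12\iint|s-t|^\alpha\mu(ds)\mu(dt)=
\begin{cases}1/4,&\alpha\ge1,\\[1mm]
\dfrac{\Gamma(\frac{1+\alpha}2)\Gamma(1-\alpha)}{2\,\Gamma(\frac{1-\alpha}2)},&\alpha<1,\end{cases}
\]
where $\Gamma(\cdot)$ is the Gamma function. Then $2\kappa<1$, and $\int|s-t|^\alpha\mu(dt)\le2\kappa$ for $s\in[0,1]$; see \eqref{PS} for $\alpha<1$.

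Finally, $B$ denotes a standard fBm with Hurst index $H$, and $p=1/(1+H)$. For a finite measure $\nu$ on $[0,1]$ we write
\[
\QQ(\nu)=\E\exp\Big(-\int\big(B-\min_{[0,1]}B\big)\,d\nu\Big).
\]
The {\it density} of a measure means the density of its absolutely continuous part. The constant $\CH\in(0,\infty)$ is that of Theorem \ref{T3}. For $\alpha=2H<1$ we put
\[
\mathcal M_H=\int_0^1\Big(\frac{d\mu}{ds}\Big)^pds=\frac{\mathrm B(p/2,p/2)}{\mathrm B(\frac12-H,\frac12-H)^p},
\]
with $\mathrm B$ the Beta function.

\section{Asymptotics of the Parisian ruin probability}

We first define the cost $J(t,y)$ of the window $[t,t+y]$. If $\alpha>1$, let $\ell=\ln(1+y/t)$ and
\[
J(t,y)=\frac{(G(t)+G(t+y))^2}{4(2-\gamma(\ell))}+\frac{(G(t)-G(t+y))^2}{4\gamma(\ell)}.
\]
Under {\bf A2} we shall see that, for $(t,y)$ near $(1,0)$, the equation
\begin{equation}\label{inteq}
\int\Cov\big(X(t+ys),X(t+ys')\big)\,w(s')\,\mu(ds')=g(t+ys),\qquad s\in[0,1],
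\end{equation}
has a unique continuous solution $w_{t,y}$, which tends uniformly to $1$ as $(t,y)\to(1,0)$. In this case let
\[
J(t,y)=\frac12\int g(t+ys)\,w_{t,y}(s)\,\mu(ds).
\]
In both cases $J_*=J(t_*,\delta)$ denotes the minimum of $J(\cdot,\delta)$ over a fixed small neighbourhood of $1$.

\begin{theo}\label{T1}
Assume {\bf A1}, and let $\delta\to0$ and $\Lambda\to\infty$ as $u\to\infty$.

(i) For every $\alpha\in(0,2)$ we have $\ln(\PP(u)/\PP_0(u))\sim-\kappa\Lambda$.

(ii) If $\alpha>1$, then
\begin{equation}\label{ex1}
\PP(u)\sim\frac{\alpha\sqrt{\gamma(\delta)}}{2\sqrt2\,\pi\delta}\int_{1/2}^2e^{-z^2J(t,\delta)}dt.
\end{equation}
If moreover $\gamma$ is $C^2$ for small $x>0$ and $x^2\gamma''(x)=O(\gamma(x))$, then
\begin{equation}\label{ex2}
\PP(u)\sim\frac{\alpha\sqrt{\gamma(\delta)}}{2\sqrt{\pi b}\,z\delta}\,e^{-z^2J_*}.
\end{equation}

(iii) If {\bf A2} holds, then with $\nu_u=z\sqrt a\,\delta^Hw_{t_*,\delta}\,\mu$,
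\begin{equation}\label{ex3}
\PP(u)\sim\frac{\alpha\kappa\gamma(\delta)}{\sqrt b\,\delta}\,e^{-z^2J_*}\QQ(\nu_u),\qquad\text{and}\qquad \ln\QQ(\nu_u)\sim-\CH\mathcal M_H(2\Lambda)^{p/2}.
\end{equation}
\end{theo}

In the rest of this section $X=B$, $\beta=1$ and $H\ne1/2$. Here $z\asymp u^{1-H}$ and $\delta\asymp T_u/u$.

\begin{korr}\label{C1}
Let $T_u=o(u)$ and $L_u:=(z^2\delta^{2H}/2)^{1/(2H)}\to\infty$.

(i) Let $H<1/2$ and $T_u=o(u^H)$; for instance, let $T_u$ be constant. Then
\[
\PP(u)\sim\kappa\sqrt{\frac H{1-H}}\;\delta^{2H-1}\exp\Big(-\frac{(u+cs_u)^2}{2(s_u^{2H}-\kappa T_u^{2H})}\Big)\,\QQ\Big(\frac cHT_u^Hs_u^{1-2H}\mu\Big),
\]
where $s_u\sim t_u$ minimizes $(u+cs)^2/(s^{2H}-\kappa T_u^{2H})$ over $s^{2H}>\kappa T_u^{2H}$.

(ii) Formula \eqref{old} holds with $L=L_u$ if and only if
\[
T_u=o\big(u^{(3H-1)/(2H)}\big)\ \text{ when } H<1/2,\qquad T_u=o(u^H)\ \text{ when } H>1/2.
\]
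In particular, for a constant delay and $H<1/2$ it holds exactly when $H>1/3$.
\end{korr}

It remains to consider $u=O(T_u)$. Let $\mathbb H$ be the Cameron--Martin space of the two-sided fBm, with inner product $\langle\cdot,\cdot\rangle$. For $\theta,t\ge0$ put
\[
j(\theta,t)=\inf\big\{\tfrac12\|h\|^2:\ h\in\mathbb H,\ h(s)\ge\theta+s\ \text{ for } s\in[t,t+1]\big\},\qquad \II(\theta)=\inf_{t\ge0}j(\theta,t).
\]

\begin{theo}\label{T2}
For every $\theta\ge0$, the value $\II(\theta)$ is attained at a unique pair $(t_\theta,h_\theta)$. The functional $\phi\mapsto\langle\phi,h_\theta\rangle$ on $C_c^\infty(0,\infty)$ is a positive measure $\nu_\theta$; denote its density by $w_\theta$. If $\theta_u:=u/(cT_u)\to\theta\in[0,\infty)$, then with $\lambda=cT_u^{1-H}$,
\[
\ln\PP(u)=-\lambda^2\,\II(\theta_u)-\Big(\CH\int_0^\infty w_\theta^p\,ds+o(1)\Big)\lambda^p.
\]
The integral is finite, and it is positive if $H<1/2$.
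\end{theo}

\begin{remark}
For fBm, every family of delays has a subsequence covered by \eqref{old}, Theorem \ref{T1} or Theorem \ref{T2}. We do not obtain asymptotics up to a factor $1+o(1)$ in the regime of Theorem \ref{T2}. For $H>1/2$ the integral there may vanish, and the theorem then only bounds the correction. For $\alpha=1$, and for $\alpha<1$ without {\bf A2}, we prove only part (i) of Theorem \ref{T1}.
\end{remark}

\section{Asymptotics of the generalized Pickands constant}

The functional $\QQ$ describes an fBm above a hard wall under an area tilt; for Brownian motion this is the model of \cite{FS}.

\begin{theo}\label{T3}
For every $H\in(0,1)$ there is $\CH\in(0,\infty)$ such that, for every finite measure $\nu$ on $[0,1]$ with density $w$,
\[
\lim_{\lambda\to\infty}\lambda^{-p}\ln\QQ(\lambda\nu)=-\CH\int_0^1w^p\,ds.
\]
\end{theo}

Formulas of this type are known for small balls in weighted norms \cite{LL,LifL}. Those arguments use Anderson's inequality, which does not apply to our non-symmetric functional. We do not know the value of $\CH$ for $H\neq1/2$.

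\begin{korr}\label{C2}
Let $L\to\infty$. If $\alpha\in(1,2)$, then
\[
\FF_\alpha(L)\sim\frac{\alpha}{2\sqrt\pi}L^{\alpha/2-1}e^{-L^\alpha/4}.
\]
If $\alpha=2H<1$, then $\FF_\alpha(L)\sim\alpha\kappa L^{\alpha-1}e^{-\kappa L^\alpha}\QQ(\sqrt2L^H\mu)$, and hence
\[
\ln\FF_\alpha(L)=-\kappa L^\alpha-\big(2^{p/2}\CH\mathcal M_H+o(1)\big)L^{\alpha/(2+\alpha)}.
\]
\end{korr}

\begin{remark}
Let $H<1/2$ and $0<s_1<s_2$. Let $\sigma_*^2$ be the least variance of an average of $B$ over $[s_1,s_2]$, and let $\sigma_*^2w$ be the density of the optimal measure, which is explicit \cite{HN}. The change of measure \eqref{tilt} with a constant barrier, together with Lemmas \ref{LU} and \ref{LL}, gives
\[
\ln\pk{\min_{[s_1,s_2]}B>u}=-\frac{u^2}{2\sigma_*^2}-\Big(\CH\int w^p\,ds+o(1)\Big)u^p.
\]
This sharpens the two-sided bound of \cite{DHN2}.
\end{remark}

\section{Proofs}

Theorem \ref{T3} and Lemmas \ref{LU} and \ref{LL} are proved in the Appendix, independently of this section. The letters $C$ and $c_0$ denote positive constants that may change from line to line, and $\overline\Phi$ is the standard normal tail. Put
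\[
O=\{s\ge0:X(s)>zg(s)\},\qquad \Pi(t,y)=\pk{[t,t+y]\subset O},\qquad m(y)=\int_0^\infty\Pi(t,y)\,dt.
\]

\begin{lem}\label{L1}
Under the hypotheses of Theorem \ref{T1}, let $\varrho=z^{-2}\delta^{-1}e^{-z^2/2}$, $\Delta=\delta/(\alpha\kappa\Lambda)$ and $r=M\sqrt{\gamma(\delta)}$, where $M$ is a large constant.

(a) Uniformly in $y\in[\delta/2,2\delta]$,
\[
m(y)\sim\int_{|t-1|\le r}\Pi(t,y)\,dt=\delta\varrho\, e^{-(\kappa+o(1))z^2\gamma(y)}.
\]

(b) $\PP(u)=\varrho\, e^{-(\kappa+o(1))\Lambda}$.

(c) If $m(\delta+x\Delta)/m(\delta)\to e^{-x}$ for every $x\in\R$, then $\PP(u)\sim m(\delta)/\Delta$.
\end{lem}

\proofof{Lemma \ref{L1}}
Since $\alpha<2$, we have $\delta=o(r)$ and $z\delta=o(\sqrt\Lambda)$. The shape of $G$ gives
\begin{equation}\label{far}
\frac1\delta\int_{|s-1|\ge r}\overline\Phi(zG(s))\,ds+\sum_{i\ge1:\,|i\delta-1|\ge r}\overline\Phi(zG(i\delta))\le C\varrho(1+z\delta)e^{-c_0M^2\Lambda}.
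\end{equation}
For a probability measure $\chi$ put $\mathcal E(\chi)=\iint\gamma(\ln(s/s'))\,\chi(ds)\chi(ds')$. Then $\int\overline Xd\chi$ has variance $1-\mathcal E(\chi)$, and therefore
\begin{equation}\label{avg}
\pk{\supp\chi\subset O}\le\frac1z\exp\Big(-\frac{z^2}2\Big[\Big(\int G\,d\chi\Big)^2+\mathcal E(\chi)\Big]\Big).
\end{equation}

(a) Let $I=[t,t+y]\subset[1-2r,1+2r]$, and let $\mu_I$ be the affine copy of $\mu$ on $I$. By the uniform convergence theorem for regularly varying functions,
\[
\mathcal E(\mu_I)\sim2\kappa\gamma(y),\qquad \sup_{s\in I}\int\gamma(\ln(s/s'))\,\mu_I(ds')\le(2\kappa+o(1))\gamma(y).
\]
Integrating \eqref{avg} over $t$ gives the upper bound for the integral in (a).

For the lower bound let $|t-1|\le1/z$, so that $G\le1+o(\gamma(\delta))$ on $I$. Put $\xi=\int\overline Xd\mu_I$ and write $\overline X=k\xi+\zeta$ on $I$, with $\zeta$ independent of $\xi$. The last display shows that $k\ge1-o(\gamma(\delta))$. By Potter's bounds and Dudley's inequality, $\sup_I|\zeta|\le C\sqrt{\gamma(\delta)}=o(z\gamma(\delta))$ with probability at least $1/2$. Hence
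\[
\Pi(t,y)\ge\tfrac12\,\pk{\xi>z(1+o(\gamma(\delta)))}\ge c_0z^{-1}e^{-z^2/2-(\kappa+o(1))z^2\gamma(y)}.
\]
This gives the lower bound. By \eqref{far}, the range $|t-1|>r$ is negligible for $M$ large.

(b), (c) Let $N$ be the number of components of $O$ longer than $\delta$, so that $\PP(u)=\pk{N\ge1}$. Summing over the components $U$ of $O$, we have $m(y)=\E\sum_U(|U|-y)_+$. Thus $m$ is convex and $\E N=-m'(\delta+)$. Consequently, for $\ve\in(0,1/2)$,
\[
\frac{m(\delta)-m(2\delta)}\delta\le\E N\le\frac{m((1-\ve)\delta)}{\ve\delta},
\]
and (a) yields $\E N=\varrho e^{-(\kappa+o(1))\Lambda}$. Under the hypothesis of (c) we also get $\E N\sim m(\delta)/\Delta$, because convergence of convex functions to a differentiable limit implies convergence of the one-sided derivatives. It remains to prove that $\E(N-1)_+=o(\E N)$.

By \eqref{far}, we may discard the components containing a point $i\delta$ with $|i\delta-1|\ge r$. Every other long component lies in $[1-2r,1+2r]$ and contains one of the intervals $I_i=[i\ve\delta,\,i\ve\delta+(1-\ve)\delta]$. So it suffices to sum $\pk{I_i\cup I_l\subset O}$ over disjoint pairs with $i<l$ in that range.

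Put $D=(l-i)\ve\ge1-\ve$. Let $\chi$ be $(1-\vartheta)\mu_{I_i}$ plus a mass $\vartheta$ at the right end point of $I_l$. That point is at distance $D\delta$ from $I_i$, so Potter's bounds give
\[
\mathcal E(\chi)\ge(1-o(1))(1-\ve)^{2\alpha}\gamma(\delta)\big[2\kappa(1-\vartheta)^2+2\vartheta(1-\vartheta)D^{\alpha/2}\big].
\]
Since $2\kappa<1$, we can fix $\vartheta$ and then $\ve$ so small that $\mathcal E(\chi)\ge\gamma(\delta)(2\kappa+c_0D^{\alpha/2})$. Also $(\int Gd\chi)^2\ge1+c_0\,\mathrm{dist}(I_i,1)^2$. Summing \eqref{avg} over $l$ and then over $i$ gives at most $C\varrho(1+z\delta)e^{-(\kappa+c_0)\Lambda}=o(\E N)$. \QED

\proofof{Theorem \ref{T1}}
Part (i) follows from Lemma \ref{L1}(b) and \eqref{HP}, since $\ln(\delta/q)=O(\ln\Lambda)$. All estimates below are uniform for $|t-1|\le r$ and $y\sim\delta$.

\smallskip
(ii) We first show that $\gamma_\ell(x):=\gamma(\ell x)/\gamma(\ell)$ converges to $x^\alpha$ in $C^1[0,1]$ as $\ell\to0$. By Bochner's theorem, $\gamma_\ell(x)=\int_0^\infty(1-\cos xv)F_\ell(dv)$ for a positive measure $F_\ell$. Take $1<\alpha'<\alpha$. By Potter's bounds, $\int_0^1\gamma_\ell(x)x^{-1-\alpha'}dx\le C$, and hence $\int\min(v^2,v^{\alpha'})F_\ell(dv)\le C$. So the derivatives $\gamma_\ell'(x)=\int v\sin(xv)F_\ell(dv)$ vanish at $0$ and are uniformly $(\alpha'-1)$-H\"older. The claim follows from the Arzel\`a--Ascoli theorem.

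Now let $\ell=\ln(1+y/t)$ and $\gamma=\gamma(\ell)$. Let $\overline X_1,\overline X_2$ and $G_1,G_2$ be the values of $\overline X$ and $G$ at $t$ and $t+y$. Then $G_i=1+O(\gamma)$ and $G_2-G_1=O(r\delta)=o(\gamma)$. Put $V_i=z(\overline X_i-zG_i)$. The density of $(V_1,V_2)$ at $(v_1,v_2)$ is
\[
\frac{e^{-z^2J(t,y)}}{2\pi z^2\sqrt{\gamma(2-\gamma)}}\exp\big(-\lambda_1v_1-\lambda_2v_2-Q(v_1,v_2)\big),
\]
where
\[
\lambda_{1,2}=\frac{G_1+G_2}{2(2-\gamma)}\pm\frac{G_1-G_2}{2\gamma}\to\frac12,\qquad 0\le Q(v_1,v_2)\le\frac{C(v_1^2+v_2^2)}{\Lambda}.
\]
Thus, given $V_1,V_2>0$, these variables converge in law to independent exponentials with mean $2$.

We claim that, given $V_1,V_2>0$, the whole window lies in $O$ with probability tending to one. Consider $s=te^{\ell x}$ with $0\le x\le1/2$; the other half is symmetric. Regression gives $\overline X(s)=a_1\overline X_1+a_2\overline X_2+\zeta(x)$, with $\zeta$ independent of $(\overline X_1,\overline X_2)$ and
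\[
a_1+a_2=1+\frac{\gamma}{2-\gamma}\big(1-\gamma_\ell(x)-\gamma_\ell(1-x)\big),\qquad a_1-a_2=\gamma_\ell(1-x)-\gamma_\ell(x).
\]
The $C^1$ convergence implies $a_1+a_2\ge1+c_0\gamma x$ and $|a_1-1|+|a_2|\le Cx$. Also $|G(s)-G_1|\le Cr\delta x=o(\gamma x)$. Therefore
\[
z\big(\overline X(s)-zG(s)\big)\ge V_1+\big(c_0\Lambda-C(V_1+V_2)\big)x+z\zeta(x).
\]
We have $\zeta(0)=0$ and $z^2\E(\zeta(x)-\zeta(x'))^2\le C\Lambda|x-x'|^{\alpha'}$. Fix $\eta\in(1/2,\alpha'/2)$. Kolmogorov's criterion gives $z|\zeta(x)|\le\Xi\sqrt\Lambda\,x^\eta$ with $\Xi$ bounded in probability. Since $\eta>1/2$, the supremum over $x\ge0$ of $\Xi\sqrt\Lambda x^\eta-c_0\Lambda x/2$ tends to $0$ in probability. This proves the claim, and so
\[
\Pi(t,y)\sim\frac{4\,e^{-z^2J(t,y)}}{2\pi z^2\sqrt{2\gamma(\delta)}}.
\]

Next, $\gamma'(\ell)\sim\alpha\gamma(\delta)/\delta$. Hence $\partial_yJ=\frac14\gamma'(\ell)(1+o(1))+O(r)$, that is, $z^2\partial_yJ\sim1/\Delta$. By Lemma \ref{L1}(a), the hypothesis of Lemma \ref{L1}(c) holds. This gives \eqref{ex1} with the integral taken over $|t-1|\le r$. The rest of $[1/2,2]$ is negligible because $J(t,\delta)\ge G(t)^2/2$.

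The same inequality and $J(1,\delta)\le\frac12+C\gamma(\delta)$ show that $|t_*-1|\le r/2$ for $M$ large. Under the additional hypothesis, the first two $t$-derivatives of $\gamma(\ell)$ are $O(\gamma)$, and those of $G_1-G_2$ are $O(\delta)$. Hence $\partial_t^2J\to b$. As $zr\to\infty$, Laplace's method gives \eqref{ex2}.

\smallskip
(iii) Let $P_n$ be the orthonormal polynomials of $\mu$. The formula of P\'olya and Szeg\H{o} \cite{PS} reads
\begin{equation}\label{PS}
-\frac12\int|s-s'|^\alpha P_n(s')\,\mu(ds')=\omega_nP_n(s),\qquad \omega_n=-\kappa\,\frac{\Gamma(n-\alpha)}{\Gamma(-\alpha)\,n!},\qquad s\in[0,1].
\end{equation}
Thus $\omega_0=-\kappa$, and $0<\omega_n\asymp n^{-1-\alpha}$ for $n\ge1$. The norms $\|P_n\|_\infty$ grow at most polynomially. By Jackson's theorem, $|\int fP_nd\mu|\le C_kn^{-k}\|f\|_{C^k}$. So for a large $k$ the operator
\[
\mathcal Lf=\sum_{n\ge1}\omega_n^{-1}P_n\int fP_n\,d\mu
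\]
is bounded from $C^k[0,1]$ to $C[0,1]$, and it kills constants.

{\it Step 1: the integral equation.} Put $\sigma^2=ay^\alpha$ and $\epsilon=y/\sigma^2$. Write $w=w_0+w_1$ with $w_0=\int w\,d\mu$, and let
\[
F(s)=g(t+ys)-\int\Gamma(t+ys,t+ys')\,w(s')\,\mu(ds').
\]
By \eqref{PS}, equation \eqref{inteq} is equivalent to
\begin{equation}\label{sys}
w_1=\epsilon\,\mathcal L\Big[\frac{F-F(0)}y\Big],\qquad \int F\,d\mu+\kappa\sigma^2w_0=0.
\end{equation}
Treat $(t,y,\sigma^2,\epsilon)$ as independent parameters. Then \eqref{sys} is a linear system in $C[0,1]$ whose coefficients are smooth near $(1,0,0,0)$. At that point it reads $w_1=0$, $w_0=1$. So $w$ and $J$ are smooth functions of the four parameters, and $w$ is close to $1$.

At $y=0$ we have $J=g(t)^2/(2(t^{2H}-\kappa\sigma^2))$, whatever the value of $\epsilon$. In particular $\partial J/\partial\epsilon=O(y)$. Returning to $\sigma^2=ay^\alpha$ and $\epsilon=y^{1-\alpha}/a$, we obtain
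\begin{equation}\label{der}
\partial_t^2J\to b,\qquad t_*=1+O(\delta^\alpha),\qquad z^2\partial_yJ\sim\frac{z^2\alpha\kappa\sigma^2}{2y}\sim\frac1\Delta,\qquad \|\partial_tw\|_\infty+\|y\,\partial_yw\|_\infty\le C.
\end{equation}

{\it Step 2: one window.} Let $Y(s)=X(t+ys)$ for $s\in[0,1]$. By \eqref{inteq} and the Cameron--Martin formula,
\[
\Pi(t,y)=e^{-z^2J(t,y)}\,\E\big[e^{-z\int Yw\,d\mu};\ Y>0\big].
\]
Put $\xi_0=\int Yd\mu$ and $\xi_n=(\sigma^2\omega_n)^{-1/2}\int YP_nd\mu$ for $n\ge1$. Write $Y=\xi_0+\sigma\eta$ and $S=-\min\eta$. Since $\int\eta\,d\mu=0$, we have
\[
|\xi_n|=\omega_n^{-1/2}\Big|\int(\eta+S)P_n\,d\mu\Big|\le Cn^CS,\qquad n\ge1.
\]
By \eqref{PS}, the covariance matrix of $(\xi_n)$ is $\mathrm{Id}+K$. As $\Gamma$ is smooth and $y/\sigma\to0$, we have $|K_{nl}|\le o(1)(1+n)^{-k}(1+l)^{-k}$ for every $k$. The same bounds hold for $K(\mathrm{Id}+K)^{-1}$. So the law of $(\xi_n)$ has, with respect to the standard Gaussian product measure, the density
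\[
\det(\mathrm{Id}+K)^{-1/2}\exp\big(\tfrac12\xi^\top K(\mathrm{Id}+K)^{-1}\xi\big)=\exp\big(o(1)(1+\xi_0^2+S^2)\big).
\]
Under the product measure, $\eta$ is distributed as $B-\int Bd\mu$ and is independent of $\xi_0$. Substituting $x=\min Y=\xi_0-\sigma S$, we get under that measure
\[
\Pi(t,y)=e^{-z^2J(t,y)}\int_0^\infty e^{-zw_0x}\,\E\big[e^{-z\sigma\int(\eta+S)w\,d\mu}f(x,\eta)\big]\,dx.
\]
Here $0\le f\le Ce^{o(1)S^2}$, and $f\to(2\pi)^{-1/2}$ uniformly on $\{x\le z^{-1/2},\,S\le1\}$. By Fernique's theorem, $\{S>1\}$ contributes $O(z^{-1}e^{-z\sigma/2})$ to the integral. This is negligible, since $z\sigma\to\infty$ and $\QQ(z\sigma w\mu)\ge e^{-C(z\sigma)^p}$ by Theorem \ref{T3}. The set $\{x>z^{-1/2},\,S\le1\}$ is negligible as well. Hence
\begin{equation}\label{onewin}
\Pi(t,y)\sim(2\pi)^{-1/2}z^{-1}e^{-z^2J(t,y)}\QQ(z\sigma w_{t,y}\mu).
\end{equation}

{\it Step 3: conclusion.} By Jensen's inequality, $(1-\ve)\nu\le\nu'\le(1+\ve)\nu$ implies
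\begin{equation}\label{lip}
|\ln\QQ(\nu')-\ln\QQ(\nu)|\le\ve\,|\ln\QQ(\nu)|.
\end{equation}
As $z\sigma\sim\sqrt{2\Lambda}$, the second claim of \eqref{ex3} follows from \eqref{lip} and Theorem \ref{T3}.

By \eqref{der} and \eqref{lip}, replacing $y=\delta$ by $\delta+x\Delta$ changes $\ln\QQ$ in \eqref{onewin} by $O(\Lambda^{p/2-1})=o(1)$, and it changes $z^2J$ by $x+o(1)$. So Lemma \ref{L1}(c) applies. Replacing $t$ by $t_*$ changes $\ln\QQ$ by $O(|t-t_*|\Lambda^{p/2})=o(z|t-t_*|)$. Laplace's method therefore gives $m(\delta)\sim b^{-1/2}z^{-2}e^{-z^2J_*}\QQ(\nu_u)$, and \eqref{ex3} follows. \QED

\proofof{Corollaries \ref{C1} and \ref{C2}}
Let $H<1/2$. Here $a=1$, $g(s)=1-H+Hs$ and $\Gamma(s,t)=(s^{2H}+t^{2H})/2$. The function $w_{t,\delta}$ maximizes $\int gw\,d\mu-\frac12\Var\int Yw\,d\mu$, and the maximum is $J$. So $\partial_tJ=0$ reads $\int(t_*+\delta s)^{2H-1}w\,d\mu=1$. With $\bar t=t_*+\delta/2$, the symmetry of $\mu$ gives
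\[
w_0\bar t^{\,2H-1}=1+O(\delta^2+\delta\|w_1\|_\infty).
\]
Up to a constant, $F(s)=H(t_*+\delta s)-\frac{w_0}2(t_*+\delta s)^{2H}$, which is therefore $O(\delta^2)$ in $C^k$ modulo constants. Now \eqref{sys} yields $\|w_1\|_\infty=O(\delta^{2-2H})$ and, with $x=\kappa\delta^{2H}$,
\[
w_0\bar t^{\,2H-1}=1+O(\delta^2),\qquad w_0(\bar t^{\,2H}-x)=g(\bar t)+O(\delta^2).
\]
Thus $\bar t=\vartheta+O(\delta^2)$ and $w_0=\vartheta^{1-2H}+O(\delta^2)$, where $\vartheta$ solves $(1-H)(\vartheta-1)=x\vartheta^{1-2H}$. This $\vartheta$ minimizes $g(\vartheta)^2/(\vartheta^{2H}-x)$, so $s_u=\vartheta t_u$. We obtain
\[
J_*=\frac{g(\vartheta)^2}{2(\vartheta^{2H}-x)}+O(\delta^2)=\frac12+\frac x2+\Big(\frac{1-2H}{2(1-H)}+o(1)\Big)x^2
\]
and $\nu_u=z\delta^H\vartheta^{1-2H}(1+O(\delta^{2-2H}))\mu$. If $T_u=o(u^H)$, then $z\delta\to0$. Both $O$-terms are then negligible in \eqref{ex3}, the second one by \eqref{lip}. Since $z=ct_u^{1-H}/H$, this proves Corollary \ref{C1}(i).

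Let $H>1/2$. Then $\gamma(x)=\frac12x^{2H}-\frac12H^2x^2+O(x^{2+2H})$, and \eqref{ex2} applies. At $t=1-\delta/2$ we have $G_1+G_2=2+b\delta^2/4+O(\delta^4)$, $G_1-G_2=O(\delta^3)$ and $\partial_tJ=O(\delta^{2H})$. Hence
\[
J_*=\frac12+\frac{\delta^{2H}}8-\Big(\frac{H(2H-1)}8+o(1)\Big)\delta^2.
\]

Let $\widetilde\FF(L)$ denote the equivalent of $\FF_{2H}(L)$ claimed in Corollary \ref{C2}. We have $q\sim\delta/L_u$. For $H<1/2$, \eqref{lip} gives $\ln\QQ(\nu_u)-\ln\QQ(z\delta^H\mu)=O(\delta^{2H}\Lambda^{p/2})=o(z^2\delta^{4H})$. Therefore \eqref{HP}, \eqref{ex2} and \eqref{ex3} imply
\begin{equation}\label{ratio}
\ln\frac{\HH_{2H}\PP(u)}{\widetilde\FF(L_u)\PP_0(u)}=o(1)+(1+o(1))\times
\begin{cases}-\frac{1-2H}{2(1-H)}\kappa^2z^2\delta^{4H},&H<1/2,\\[1mm] \frac{H(2H-1)}8z^2\delta^2,&H>1/2.\end{cases}
\end{equation}

Take any $L_n\to\infty$. For fixed $n$, choose the delay so that $L_u=L_n$. Then \eqref{old} holds and $z^2(\delta^{4H}+\delta^2)\to0$ as $u\to\infty$. Pick $u_n\ge n$ so large that this quantity and the relative error in \eqref{old} are below $1/n$. Along $(u_n)$, formula \eqref{ratio} gives $\FF_{2H}(L_n)\sim\widetilde\FF(L_n)$. With Theorem \ref{T3}, this proves Corollary \ref{C2}. Corollary \ref{C1}(ii) can now be read off from \eqref{ratio}. \QED

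The next proof and the Appendix use the following notation. For a continuous process $Y$ on a compact interval $I$, a finite measure $\nu$ on $I$ and $f\in C(I)$, let
\[
Z_I(Y;\nu,f)=\E\big[e^{-\int(Y+f)\,d\nu};\ Y+f\ge0\text{ on }I\big],\qquad Z_I^*(Y;\nu)=\sup_{f\in C(I)}Z_I(Y;\nu,f).
\]

\proofof{Theorem \ref{T2}}
We recall some standard facts about $\mathbb H$. Its elements satisfy $h(0)=0$ and $|h(s)-h(s')|\le\|h\|\,|s-s'|^H$. It contains $C_c^\infty(0,\infty)$, and for $\phi$ in that class $\langle\phi,h\rangle$ is a constant multiple of $\int h\,(-\partial^2)^{H+1/2}\phi$.

For $t>0$, convex duality (see \cite{AMS}) gives
\[
j(\theta,t)=\max_\nu\DD(\nu),\qquad \DD(\nu)=\int(\theta+s)\,d\nu-\frac12\Var\int B\,d\nu,
\]
where $\nu$ runs over the finite positive measures on $[t,t+1]$. The maximizer $\nu$ is unique by strict concavity. With $m_i=\int s^id\nu$, the optimal path is
\begin{equation}\label{pot}
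h(s)=\Cov\Big(B(s),\int B\,d\nu\Big)=\frac12\Big(m_0|s|^{2H}+m_{2H}-\int|s-y|^{2H}\nu(dy)\Big).
\end{equation}
The function $d(s)=h(s)-\theta-s$ is nonnegative on $[t,t+1]$ and vanishes on $\supp\nu$. The Cameron--Martin formula gives
\begin{equation}\label{tilt}
\pk{B(s)\ge\lambda(\theta+s),\ s\in[t,t+1]}=e^{-\lambda^2j(\theta,t)}Z_{[t,t+1]}(B;\lambda\nu,\lambda d).
\end{equation}

{\it Step 1: uniqueness.} Differentiating $\DD$ along translations, Danskin's theorem shows that $j(\theta,\cdot)$ is $C^1$ on $(0,\infty)$, with derivative $m_0(1-Hm_{2H-1})$.

Let $t>0$ be a critical point and $s_0=\min\supp\nu$. Let $\chi$ be the normalized restriction of $\nu$ to $[s_0,s_0+\ve]$, and put $x=-Hm_0/s_0$. For small $|\tau|$ the measure $\nu+x\tau\chi$ is positive. At its translate by $\tau$, the functional $\DD$ equals
\[
j(\theta,t)-\tau^2\Big[\frac{H(2H-1)}2m_0m_{2H-2}+xHm_0\int s^{2H-1}d\chi+\frac{x^2}2\Var\int B\,d\chi\Big]+O(\tau^3).
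\]
As $\ve\to0$, the bracket tends to $\frac12Hm_0\big((2H-1)m_{2H-2}-Hm_0s_0^{2H-2}\big)$. This is negative, because $m_{2H-2}\le m_0s_0^{2H-2}$ and $2H-1<H$. So every critical point is a strict local minimum.

By weak compactness, $j$ is lower semicontinuous on $[0,\infty)^2$. Also $j(\theta,t)\ge(\theta+t)^2/(2t^{2H})$. The dilation $h\mapsto(1+t)h(\cdot/(1+t))$ shows that $j(0,\cdot)$ is continuous at $0$. Hence $j(\theta,\cdot)$ has a minimizer $t_\theta\in[0,\infty)$. It is unique, since there would be a local maximum between two minimizers. The path $h_\theta$ is unique by strict convexity. Moreover $\II(\theta)=\inf_{t>0}j(\theta,t)$, and $j(\cdot,t)$ is continuous for $t>0$, so $\II$ is upper semicontinuous.

Now suppose that
\begin{equation}\label{near}
0<\theta_n\to\theta,\qquad j(\theta_n,t_n)-\II(\theta_n)\to0,
\end{equation}
and let $h_n,d_n,\nu_n,w_n$ be the corresponding objects, $w_n$ being the density of $\nu_n$. By compactness and uniqueness, $t_n\to t_\theta$ and $h_n\to h_\theta$ weakly. Hence $d_n\to d:=h_\theta-\theta-s$ locally uniformly, with $|d_n(y)|\le C(1+|y|)$. Since $\int\phi\,d\nu_n=\langle\phi,h_n\rangle$, the measures $\nu_n$ converge vaguely on $(0,\infty)$ to $\nu_\theta$, and $d=0$ on $\supp\nu_\theta$.

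Taking $t_n=t_{\theta_n}$, for which $m_{2H-1}=1/H$, we see that $\int s^{2H-1}d\nu_\theta\le1/H$. H\"older's inequality on dyadic intervals then gives $\int w_\theta^p<\infty$. If $H<1/2$, these $\nu_n$ are also tight on $(0,\infty)$, so $\nu_\theta$ is finite and \eqref{pot} holds for $h_\theta$.

\smallskip
{\it Step 2: under \eqref{near}, $\liminf w_n\ge w_\theta$ a.e.\ along a subsequence.} Put
\[
A(s)=\int_\R d(y)\,|s-y|^{-2-2H}dy,
\]
and define $A_n$ in the same way from $d_n$.

Let $H>1/2$. We claim that $\supp\nu_n\cap(t_n,t_n+1)$ is an interval. Otherwise it has a gap $(s_1,s_2)$ with both end points in this set. By \eqref{pot}, $d_n$ is $C^1$, so $d_n=d_n'=0$ at $s_1$ and $s_2$. In the gap,
\[
s^{2-2H}d_n''(s)=H(2H-1)\Big(m_0-\int|1-y/s|^{2H-2}\nu_n(dy)\Big)
\]
is a strictly concave function of $1/s$. In particular $d_n$ vanishes on no subinterval. As $d_n\ge0$, the derivative $d_n''$ must take positive values arbitrarily close to $s_1$ and to $s_2$. By concavity it is positive in the whole gap, which contradicts $d_n'(s_1)=d_n'(s_2)$.

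Let $U$ be the interior of the convex hull of $\supp\nu_\theta\cap(t_\theta,t_\theta+1)$, so that $w_\theta=0$ a.e.\ outside $U$. By the claim and vague convergence, $d_n$ vanishes near any given compact subset of $U$ for large $n$. The operator $(-\partial^2)^{H+1/2}$ kills linear functions, and off the diagonal its kernel is a multiple of $|s-y|^{-2-2H}$. So on that compact set $w_n$ and $w_\theta$ are the same constant multiple of $A_n$ and $A$. Dominated convergence gives $w_n\to w_\theta$ on $U$.

Let $H<1/2$. We derive a formula of Lewy--Stampacchia type. Put
\[
\mathcal A_\ve f(s)=\int_\ve^\infty\big(f(s+v)+f(s-v)-2f(s)\big)v^{-2-2H}dv.
\]
For $f=|\cdot|^{2H}$ we have $\mathcal A_\ve f(s)=k_\ve(s):=\ve^{-1}k(s/\ve)$, with $k$ continuous and $k(0)=2$. For $s\ne0$ the integral over all $v>0$ vanishes, as the substitution $v\mapsto s^2/v$ shows. The integrand changes sign once, from negative to positive. Hence $0<k(x)\le C(1+|x|)^{2H-2}$.

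By \eqref{pot}, $k_\ve*\nu_\theta=m_0k_\ve-2\mathcal A_\ve d$. At a point $s$ of the open window with $d(s)=0$, letting $\ve\to0$ gives $k_\ve*\nu_\theta(s)\to-2A(s)<\infty$. By the differentiation theorem for measures, $\nu_\theta$ has no singular part in the open window. Where $d(s)>0$, we have $A(s)=\infty$ and $w_\theta(s)=0$. Thus, a.e.\ in the window,
\[
w_\theta=2(-A)_+\Big/\int k,
\]
and the same holds for $w_n$ and $A_n$. Since $d_n\ge0$ in the window, the $A_n$ are locally uniformly bounded below there, and $\liminf A_n\ge A$ by Fatou's lemma. So the $w_n$ are locally uniformly bounded and $\limsup w_n\le w_\theta$. Together with vague convergence, this gives $w_n\to w_\theta$ in $L^1_{\rm loc}(t_\theta,t_\theta+1)$, and Step 2 is complete.

Still for $H<1/2$, suppose that $w_\theta=0$. Then $\nu_\theta$ is carried by the end points of the window. By \eqref{pot}, an atom at $s_1>0$ makes $d(s)\sim-c_0|s-s_1|^{2H}$ negative nearby. So $\nu_\theta=0$ and $h_\theta=0$, which is impossible. Hence $\int w_\theta^p>0$.

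\smallskip
{\it Step 3: the bounds.} By scaling, $\PP(u)$ is the probability that $B(s)>\lambda(\theta_u+s)$ on some $[t,t+1]$. A change of $\lambda$ by $O(1/\lambda)$ alters $\lambda^2\II$ by $O(1)$, so it is immaterial whether the inequality is strict.

For the lower bound take $t=t_{\theta_u}$. Then $m_{2H-1}=1/H$ and $t^{2H}\ge c_0\theta_u^2\ge\lambda^{-C}$. Since $d\ge0$ on the window and $\int d\,d\nu=0$, the last factor of \eqref{tilt} is at least $Z_{[t,M]}(B;\lambda\nu,0)$ for a large constant $M$. Lemma \ref{LL} gives the lower bound.

For the upper bound, the Borell--TIS inequality shows that windows with $t>M$ contribute at most $\exp(-c_0M^{2-2H}\lambda^2)$. This is negligible for $M$ large. Every other window contains one of $O(\lambda^2)$ intervals $[i\lambda^{-2},\,i\lambda^{-2}+1-\lambda^{-2}]$, $i\ge1$. Rescale these to unit length and use \eqref{tilt}. With $\lambda'=\lambda(1-\lambda^{-2})^{1-H}$, they contribute at most
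\[
C\lambda^2\,e^{-\lambda'^2j(\theta_u,t)}Z^*_{[t,t+1]}(B;\lambda'\nu)
\]
for some $t=t(u)>0$ and the corresponding $\nu$. Along a subsequence, either $j(\theta_u,t)\ge\II(\theta_u)+c_0$ or \eqref{near} holds. In the first case use $Z^*\le1$. In the second case use Step 2 and Lemma \ref{LU}. \QED

\section{Appendix}

Here $H\in(0,1)$ is arbitrary. We adapt the superadditivity argument of \cite{LL}. The supremum over shifts in $Z^*$ replaces Anderson's inequality, and log-concavity then shows that shifts gain nothing at leading order.

We use Talagrand's small ball bound (see \cite{LS}) in the following form. If a centered Gaussian process with bounded variance has canonical covering numbers at most $C\ve^{-k}$ for $\ve\le1$, then its supremum norm is at most $\ve$ with probability at least $\exp(-C'\ve^{-k})$.

Let $\phi$ be the tent function with support $[0,1]$, and let $W$ be white noise on $\R\times(0,\infty)$. We use a pulse representation of fBm, as in \cite{CM}:
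\[
B(s)=c_H\iint\Big(\phi\Big(\frac{s-x}v\Big)-\phi\Big(\frac{-x}v\Big)\Big)v^{H-1}W(dx,dv).
\]
Indeed, this process is centered Gaussian and $H$-self-similar, with stationary increments. For an interval $I\subset[0,\infty)$, let $D_I$ be the part of the integral over $\{[x,x+v]\subset I\}$. It has the following properties.
\begin{itemize}
\item $D_I$ is continuous and vanishes outside $I$, and its increments have smaller variance than those of $B$. Moreover $D_{[x,x+l]}(x+l\,\cdot)$ is distributed as $l^HD_{[0,1]}$.
\item For non-overlapping intervals $I_i$, the processes $D_{I_i}$ and $R=B-\sum D_{I_i}$ are independent. The same holds with $D_I$ in place of $B$, if $I$ contains all $I_i$.
\item Inside $I_i$, the process $R$ has a mean square derivative with $L^2$-norm at most $C\,\mathrm{dist}(s,\partial I_i)^{H-1}$. This is because only pulses with $v\ge\mathrm{dist}(s,\partial I_i)$ contribute to it. So on finitely many $I_i$ the covering numbers of $R$ are $O(1/\ve)$.
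\end{itemize}

Conditioning on the remainder and absorbing it into the shift gives, for $I_i\subset I$ and $Y=B$ or $Y=D_I$,
\begin{equation}\label{split}
Z_I^*(Y;\nu)\le\prod_iZ^*_{I_i}\big(D_{I_i};\nu|_{\mathrm{int}\,I_i}\big).
\end{equation}
Thus $\psi(L)=-\ln Z^*_{[0,L]}(D_{[0,L]};ds)$ is nonnegative and superadditive. We have $\psi(1)>0$, because $\int D_{[0,1]}$ is a non-degenerate normal variable. The shift $f=1$ and the small ball bound give $\psi(L)\le CL$ for $L\ge1$. By Fekete's lemma and scaling,
\begin{equation}\label{CH}
\CH:=\lim_{L\to\infty}\frac{\psi(L)}L=\sup_{L>0}\frac{\psi(L)}L\in(0,\infty),\qquad Z_I^*(D_I;\lambda\,ds)=e^{-\psi(\lambda^p|I|)}.
\end{equation}
When $\nu$ is absolutely continuous with a bounded density, piecewise continuous shifts may be used as well. A continuous majorant replaces them at arbitrarily small cost.

\begin{lem}\label{LU}
Let $\lambda_n\to\infty$, and let $\nu_n$ be finite measures on compact intervals $I_n\subset[0,\infty)$. If their densities satisfy $\liminf w_n\ge w\ge0$ a.e., then
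\[
\limsup_{n\to\infty}\lambda_n^{-p}\ln Z^*_{I_n}(B;\lambda_n\nu_n)\le-\CH\int w^p\,ds.
\]
\end{lem}

\proofof{Lemma \ref{LU}}
Fix a small $\ve>0$. We first find $L$ and $\eta>0$ such that, with $D=D_{[0,L]}$,
\begin{equation}\label{loc}
Z^*_{[0,L]}(D;1_A\,ds)\le e^{-(1-2\ve)\CH L}\qquad\text{whenever } |[0,L]\setminus A|\le\eta.
\end{equation}
Divide $[0,L]$ into $N$ equal cells, and let $\Omega$ be the event that $D$ oscillates by at most $1/L$ on each cell. Choose $N$ with $\pk{\Omega^c}\le e^{-\CH L}$, and put $\eta=\ve L/N$. Then $A$ fills at least a proportion $1-\ve$ of every cell.

Given $f$, let $\tilde f$ equal $1/L+\min f$ on each cell, the minimum being taken over that cell. On $\Omega\cap\{D+f\ge0\}$ we have
\[
D+\tilde f\ge0,\qquad (1-\ve)\int_0^L(D+\tilde f)\le\int_A(D+f)+2.
\]
So the left side of \eqref{loc} is at most $e^{-\CH L}+e^{2-\psi((1-\ve)^pL)}$. This proves \eqref{loc} for large $L$.

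Let $v_0\ge0$ be a simple function with bounded support such that $v_0<w$ wherever $v_0>0$. For $\eta'>0$, take a step function $v$ with values among those of $v_0$ and $|\{v\ne v_0\}|\le\eta'$. For large $n$ we have $|\{w_n<v\}|\le2\eta'$. Tile each step of height $v_i>0$ by blocks of length $L(\lambda_nv_i)^{-p}$. In total there are $\lambda_n^pL^{-1}\int v^p-O(1)$ blocks.

Call a block bad if $\{w_n<v\}$ occupies more than a proportion $\eta/L$ of it. There are at most $2\eta'\eta^{-1}(\lambda_n\max v_0)^p$ bad blocks. The other blocks meet $I_n$, so all but two of them lie in $I_n$. After scaling, \eqref{loc} applies to each of these. Now use \eqref{split}, and let $n\to\infty$, $\eta'\to0$, $\ve\to0$ and $v_0\uparrow w$ in this order. \QED

\begin{lem}\label{LL}
Let $\lambda_n\to\infty$, and let $\nu_n$ be measures on $I_n=[t_n,M]$, where $t_n\ge\lambda_n^{-C}$ and $\int s^{2H-1}d\nu_n\le C$. If $\nu_n$ converges vaguely on $(0,\infty)$ to a measure with density $w$, then
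\[
\liminf_{n\to\infty}\lambda_n^{-p}\ln Z_{I_n}(B;\lambda_n\nu_n,0)\ge-\CH\int w^p\,ds.
\]
\end{lem}

\proofof{Lemma \ref{LL}}
Write $\lambda=\lambda_n$, $I=I_n$ and $I'=[t_n/2,2M]$.

{\it Step 1: averaging over dilations.} Let $k\le C/\ve$ be a smooth probability density supported in $[1-\ve,1+\ve]\subset[1/2,2]$. Put $f_\rho(s)=\rho^{-H}f(\rho s)$ and $\bar f=\int f_\rho\,k(\rho)\,d\rho$. Define measures on $I'$ by $\int f\,d\nu_n^\rho=\int f_\rho\,d\nu_n$ and $\bar\nu_n=\int\nu_n^\rho\,k(\rho)\,d\rho$.

By self-similarity, $Z_{I'}(B;\lambda\nu_n^\rho,f)\le Z_I(B;\lambda\nu_n,f_\rho)$. The function $f\mapsto\ln Z_I(B;\lambda\nu_n,f)$ is upper semicontinuous, and it is concave by the log-concavity of Gaussian measures. The inequalities of H\"older and Jensen therefore give
\[
\ln Z_{I'}(B;\lambda\bar\nu_n,f)\le\int\ln Z_I(B;\lambda\nu_n,f_\rho)\,k(\rho)\,d\rho\le\ln Z_I(B;\lambda\nu_n,\bar f).
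\]
Next apply the Cameron--Martin formula and H\"older's inequality with an exponent $a>1$. Since the integrand of $Z_I$ is at most $1$, we get
\begin{equation}\label{unshift}
\ln Z_{I'}(B;\lambda\bar\nu_n,f)\le\frac1a\ln Z_I(B;\lambda\nu_n,0)+\frac{\|\bar f\|^2}{2(a-1)}.
\end{equation}
The measures $\bar\nu_n$ have smooth densities, which converge locally uniformly on $(0,\infty)$ to some $\bar w$. They satisfy $\int s^{2H-1}d\bar\nu_n\le C$, uniformly in $\ve$.

{\it Step 2: choice of the shift.} Fix a small dyadic number $\eta$. Split $[\eta,2M]$ into intervals $E_i$ of length $l$, and put $v_i=\ve+\max_{E_i}\bar w$. By \eqref{CH}, there are $f_i$ with
\begin{equation}\label{fi}
Z_{E_i}(D_{E_i};\lambda v_i\,ds,f_i)\ge\tfrac12\exp(-\CH\lambda^pv_i^pl).
\end{equation}
Set $f=f_i+\lambda^{-1/2}$ on $E_i$. On each dyadic interval $A_j=[2^{-j-1},2^{-j}]\subset(0,\eta]$ that meets $I'$, set
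\[
f=2^{-jH}b_j^{-Hp},\qquad b_j=\max(1,\lambda2^{-j(1-H)}).
\]
There are $O(\ln\lambda)$ such intervals, and $\sum_jb_j^p\le C\eta^{(1-H)p}\lambda^p+C\ln\lambda$.

Let $R=B-\sum D_{E_i}$, which equals $B$ on $[0,\eta]$. Let $\Omega$ be the event that $|R|\le\lambda^{-1/2}$ on $[\eta,2M]$ and $|R|\le f$ on every $A_j$. It is independent of the $D_{E_i}$. The Gaussian correlation inequality \cite{Roy} and the small ball bound give
\[
\pk{\Omega}\ge\exp\Big(-O(\lambda^{1/2})-C\sum_jb_j^p\Big).
\]
On $\Omega$ we have $0\le B+f-(D_{E_i}+f_i)\le2\lambda^{-1/2}$ on $E_i$, and $0\le B+f\le2f$ on $A_j$. Since $\bar\nu_n(A_j)\le C2^{j(2H-1)}$, the second inequality gives $\lambda\int_{A_j}(B+f)\,d\bar\nu_n\le Cb_j^{1-Hp}=Cb_j^p$. As $p>1/2$, we conclude that
\begin{equation}\label{low}
\ln Z_{I'}(B;\lambda\bar\nu_n,f)\ge-\lambda^p\Big(\CH\sum_iv_i^pl+C\eta^{(1-H)p}+o(1)\Big),
\end{equation}
where $C$ does not depend on $\ve,\eta,l$.

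{\it Step 3: the norm of $\bar f$.} In this step $C'$ may depend on $\ve$ and $\eta$, but not on $l$. By \eqref{fi}, for large $n$ the event
\[
\Big\{D_{E_i}+f_i\ge0\text{ on }E_i,\ \int_{E_i}(D_{E_i}+f_i)\le l\Big\}
\]
has probability at least $\frac14e^{-C'\lambda^pl}$. By the Borell--TIS inequality, it meets the event $\{\|D_{E_i}\|_\infty\le C'l^{H+1/2}\lambda^{p/2}\}$ once $C'$ is enlarged. Hence
\[
\int_{E_i}|f_i|\le l\big(1+C'l^{H+1/2}\lambda^{p/2}\big).
\]
Extend $f$ by zero, and split the smooth function $\bar f$ by a dyadic partition of unity. By scaling, the piece at scale $2^{-j}$ has norm at most $C'2^{j(1+H)}$ times the integral of $|f|$ over a bounded number of neighbouring dyadic intervals. Since $|f|\le Cs^H$ on $(0,\eta)$, summation gives
\[
\|\bar f\|\le C'\big(\ln\lambda+l^{H+1/2}\lambda^{p/2}\big).
\]

Insert this bound and \eqref{low} into \eqref{unshift}. Let $n\to\infty$, then $l\to0$, and then $a\to1$. The lower limit in the lemma is thus at least
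\[
-\CH\int_\eta^{2M}(\bar w+\ve)^p\,ds-C\eta^{(1-H)p}.
\]
As $\ve\to0$, the functions $\bar w$ converge to $w$ a.e.\ and stay bounded in $L^1[\eta,2M]$. Since $p<1$, the integral tends to $\int_\eta^{2M}w^p$. Letting $\eta\to0$ completes the proof. \QED

\proofof{Theorem \ref{T3}}
We may assume $\nu\ne0$. Let $\nu'$ be the translate of $\nu$ to $[1,2]$. By stationarity of increments, $\QQ(\lambda\nu)\ge Z_{[1,2]}(B;\lambda\nu',0)$, and Lemma \ref{LL} gives the lower bound. For the upper bound, note that $\min_{[0,1]}B\le0$ implies
\[
\QQ(\lambda\nu)=\lambda\,\nu([0,1])\int_0^\infty Z_{[0,1]}(B;\lambda\nu,x)\,dx.
\]
The integrand is at most $\exp(C\lambda^2-\lambda\nu([0,1])x)$, so the range $x>\lambda^2$ contributes $O(e^{-c_0\lambda^3})$. On the remaining range we bound the integrand by $Z^*_{[0,1]}(B;\lambda\nu)$ and apply Lemma \ref{LU}. \QED

\end{document}
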